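\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remarks}[theorem]{Remarks}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\Les}{\mathbb{L}}
\newcommand{\V}{\mathcal{V}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\hess}{Hess}
\DeclareMathOperator{\spa}{span}
\DeclareMathOperator{\dv}{div}
\def\<{\langle}
\def\>{\rangle}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{On the Moebius rigidity of closed hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study to what extent a closed Euclidean hypersurface of dimension $n\geq 4$ is determined by its Moebius metric, with no assumption on its umbilics or on the multiplicities of its principal curvatures. We prove that two closed embedded real analytic hypersurfaces with the same Moebius metric differ by a Moebius transformation, and that closed smooth hypersurfaces cannot be bent with their Moebius metric preserved. On the other hand, we construct a continuum of closed smooth embedded hypersurfaces without umbilics that have the same Moebius metric and are pairwise non-congruent.
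\end{abstract}

\section{Introduction}

Let $f\colon M^n\to\R^{n+1}$ be an oriented hypersurface with induced metric $g$, shape operator $A$ and mean curvature $H$. The tensor
$$
g^*=\phi^2g,\qquad \phi^2=\frac{n}{n-1}\|A-HI\|^2,
$$
is unchanged by Moebius transformations of the ambient space. We call it the \emph{Moebius metric} of $f$ and regard it as defined on all of $M^n$. It is positive definite on the set $M_0$ of non-umbilical points and is zero elsewhere. By a theorem of Wang \cite{Wa}, if $n\geq3$ then $g^*$ and the \emph{Moebius shape operator} $S=\phi^{-1}(A-HI)$ together determine $f$ on each component of $M_0$.

Li, Ma and Wang \cite{LMW} asked when $g^*$ alone is enough, and studied the local form of this question for $n\geq4$. The exceptions belong to the conformally deformable hypersurfaces of Cartan \cite{Ca}. They include the cylinders, cones and rotation hypersurfaces over Bonnet surfaces, and the hypersurfaces of constant Moebius curvature. Jimenez and Tojeiro \cite{JT} found another large class, made up of the hypersurfaces whose central sphere congruence is a minimal surface in de Sitter space. When simply connected, these move in a one-parameter family with fixed Moebius metric. The infinitesimal problem is treated in \cite{JT2}.

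All of this work is local. In Euclidean geometry the corresponding local theories have well-known global counterparts. Sacksteder \cite{Sa} showed that a closed hypersurface of dimension $n\geq 3$ is isometrically rigid unless its totally geodesic points disconnect it. Lawson and Tribuzy \cite{LT} showed that at most two closed surfaces share a metric and a non-constant mean curvature, and Bobenko, Hoffmann and Sageman-Furnas \cite{BHS} constructed such pairs. Sacksteder's theorem rests on the fact that a closed hypersurface contains no straight line. In Moebius geometry lines become circles, and this obstruction disappears.

Here we treat the question of Li, Ma and Wang for closed hypersurfaces of dimension $n\geq4$. \emph{Closed} means compact, connected, oriented and without boundary. Maps are smooth unless we say otherwise, and \emph{congruent} means equal up to a Moebius transformation. The complement of a round $2$-sphere, the \emph{axis}, in $\Sf^{n+1}=\R^{n+1}\cup\{\infty\}$ is conformal to $\Hy^3\times\Sf^{n-2}$. The \emph{rotation hypersurface} over a surface $p\colon L^2\to\Hy^3$ is the map $p\times\mathrm{id}$ defined on $L^2\times\Sf^{n-2}$.

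Our first result says that only one of the local constructions can take part in a deformation of a closed hypersurface.

\begin{theorem}\label{thm:structure}
Let $f_1,f_2\colon M^n\to\R^{n+1}$, $n\geq4$, be closed hypersurfaces with the same Moebius metric, and let $W=\{x\in M_0: S_1(x)\neq\pm S_2(x)\}$. Then each component of $W$ is a product $L^2\times\Sf^{n-2}$ on which $f_1$ and $f_2$ are congruent to the rotation hypersurfaces over surfaces $p_1,p_2\colon L^2\to\Hy^3$. These surfaces have the same induced metric, and their mean curvatures have the same absolute value.
\end{theorem}

In particular, a closed hypersurface that contains no round $(n-2)$-sphere is determined by its Moebius metric on each component of $M_0$. For continuous deformations there are no exceptions.

\begin{theorem}\label{thm:bend}
Let $f_t\colon M^n\to\R^{n+1}$, $n\geq4$, $t\in[0,1]$, be closed hypersurfaces with the same Moebius metric, depending continuously on $t$ in the $C^2$ topology. Then $f_t$ is congruent to $f_0$ on each component of $M_0$.
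\end{theorem}

\begin{theorem}\label{thm:analytic}
Let $f\colon M^n\to\R^{n+1}$, $n\geq4$, be a closed real analytic hypersurface other than a round sphere. Let $\mathcal F$ be the set of real analytic immersions $M^n\to\R^{n+1}$ that have the Moebius metric of $f$.
\begin{itemize}
\item[(i)] Any two embeddings in $\mathcal F$ are congruent.
\item[(ii)] The set $\mathcal F$ consists of finitely many congruence classes.
\item[(iii)] There is only one class if $b_1(M)=0$, or if $f(M)$ is not invariant under the rotations about some round $2$-sphere.
\end{itemize}
\end{theorem}

Parts (i) and (ii) are false for smooth hypersurfaces, even without umbilics.

\begin{theorem}\label{thm:examples}
For every $n\geq4$ there is a continuum of smooth umbilic-free embeddings $T^2\times\Sf^{n-2}\to\R^{n+1}$ that have the same Moebius metric and pairwise non-congruent images.
\end{theorem}

\begin{remarks}
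1) Theorems \ref{thm:structure} and \ref{thm:bend}, and parts (ii) and (iii) of Theorem~\ref{thm:analytic}, fail for $n=3$. A counterexample is the associated family of Cartan's minimal isoparametric hypersurface of $\Sf^4$, defined on its universal cover $\Sf^3$; compare \cite{LMW} and \cite{JT}.

2) One has to speak of components of $M_0$ in Theorem \ref{thm:bend}, because two bumps on a round sphere can be moved independently.

3) The main step is to rule out the deformations found in \cite{JT}. We do this with two differential inequalities on the minimal surface, which also control its behavior near the umbilics. We do not use the local classifications. From \cite{JT} we take only an algebraic proposition.

4) The proof of Theorem \ref{thm:analytic}(i) adapts the spinor method of Witten \cite{Wi} and Min-Oo \cite{MO} to a manifold glued from two pieces, in the manner of Miao \cite{Mi}, Shi and Tam \cite{ShT}, and Bonini and Qing \cite{BQ}. In those papers the gluing surface is compact, whereas ours may reach infinity.

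5) We do not decide whether $\mathcal F$ can contain two classes. The proof reduces this to the Bonnet problem in $\Hy^3$ for surfaces that are closed or have a closed double across the sphere at infinity.

6) The deformations in Theorem \ref{thm:examples} are supported in bands bounded by closed asymptotic curves. For a contrast between the smooth and analytic categories in the isometric theory of tight surfaces, see \cite{GQRZ}.
\end{remarks}

\section{Preliminaries}

We regard $\Sf^{n+1}$ as the projectivized light cone of the Lorentz space $\Les^{n+3}=\R\times\R^{n+2}$; see Chapter 9 of \cite{DT}. Let $f\colon M^n\to\Sf^{n+1}$ be a hypersurface and let $g=\<\,,\>$ be any metric conformal to the induced one. Then $f$ has a unique isometric lift $F$ to the future light cone. Its central sphere congruence is a unit space-like field $\xi$ orthogonal to $F$ and to $F_*TM$, and
\begin{align}
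\xi_*X&=-F_*BX+\omega(X)F,\label{xi}\\
\alpha^F(X,Y)&=\<BX,Y\>\xi-\<\psi X,Y\>F-\<X,Y\>\hat F.\label{sff}
\end{align}
Here $B$ and $\psi$ are symmetric, $\tr B=0$, and $\hat F$ is a null normal field. The Gauss and Codazzi equations are
\begin{gather}
R(X,Y)=BX\wedge BY+\psi X\wedge Y+X\wedge\psi Y,\label{gauss}\\
(\nabla_XB)Y-(\nabla_YB)X=\omega(Y)X-\omega(X)Y.\label{codazzi}
\end{gather}
Replacing $g$ by $e^{2\sigma}g$ replaces $B$ by $e^{-\sigma}B$. If $g$ is the induced metric and $\nu$ is the unit normal, then
$$
F=(1,f),\quad \xi=(0,\nu)+HF,\quad B=A-HI,\quad \omega=dH.
$$

\begin{proposition}[Wang \cite{Wa}]\label{wang}
Two umbilic-free hypersurfaces defined on a connected manifold of dimension $n\geq3$ are congruent if and only if they have the same Moebius metric and, up to sign, the same Moebius shape operator.
\end{proposition}

In Sections 3 and 4, $f_1,f_2\colon M^n\to\Sf^{n+1}$, $n\geq4$, are closed hypersurfaces with the same Moebius metric. We take for $g$ the metric induced by $f_1$, and write $F_i,\xi_i,B_i,\omega_i$ for the resulting objects on $M_0$. Thus $\|B_1\|=\|B_2\|$. If $g_2$ is the metric induced by $f_2$ and $e^{2\sigma}=\frac1n\tr_gg_2$, then $B_2=e^\sigma(A_2-H_2I)$. Hence $B_1$ and $B_2$, extended by zero, are smooth on all of $M^n$.

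\section{Proof of Theorem \ref{thm:structure}}

We first show that $W$ is fibered by round spheres. We then show that the distribution orthogonal to the fibers is umbilical, which forces the rotational symmetry.

\subsection{The two shape operators}

Let $\epsilon=\pm1$. We say that a pair $(B_1,B_2)$ of traceless symmetric endomorphisms has \emph{type} $\epsilon$ if either $B_1=\epsilon B_2$, or $B_1=\epsilon B_2=\mu I$ on some subspace of dimension $n-2$. This condition is closed and invariant under scaling. When it holds, $B_1-\epsilon B_2$ is zero or has rank two.

\begin{lemma}\label{type}
At every point of $M^n$ the pair $(B_1,B_2)$ has type $1$ or $-1$.
\end{lemma}

\begin{proof}
Only the points of $W$ need attention. For $n\geq5$, Proposition 5 of \cite{JT} says that two umbilic-free hypersurfaces with the same Moebius metric that are congruent on no open set satisfy $S_1=\pm S_2=\mu I$ on an $(n-2)$-dimensional subspace at each point of a dense open set. We apply it on $W$ and pass to the closure.

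Let $n=4$. The map $\hat B(X\wedge Y)=BX\wedge Y+X\wedge BY$ interchanges $\Lambda^+$ and $\Lambda^-$. Let $b_i\colon\Lambda^+\to\Lambda^-$ be the restriction of $\hat B_i$. By \eqref{gauss}, the traceless part of $\hat B_i^2|_{\Lambda^\pm}$ is twice the corresponding half of the Weyl tensor. Its trace is $\|B_i\|^2$. Hence $b_1^tb_1=b_2^tb_2$ and $b_1b_1^t=b_2b_2^t$. It follows that $\epsilon b_2=b_1O$ for a sign $\epsilon$ and a rotation $O$ of $\Lambda^+$ that commutes with $b_1^tb_1$.

We may assume that $O\neq I$. The axis of $O$ is then an eigenline of $b_1^tb_1$. Using the singular value decomposition of $b_1$ and the surjection $SO(4)\to SO(\Lambda^+)\times SO(\Lambda^-)$, we find an orthonormal basis such that $B_1e_j=\lambda_je_j$ and the axis is spanned by $e_1\wedge e_2+e_3\wedge e_4$. Then $\epsilon B_2$ is obtained from $B_1$ by rotating the planes $D_1=\spa\{e_1,e_2\}$ and $D_2=\spa\{e_3,e_4\}$ through half the angle of $O$. If
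$$
d=(\lambda_1-\lambda_2)(\lambda_3-\lambda_4)
$$
vanishes, the pair has type $\epsilon$. Otherwise $O$ is a half-turn, since $d$ is the difference between the two eigenvalues of $b_1^tb_1$ on the plane orthogonal to the axis. In that case
$$
Q=B_1+\epsilon B_2=(\lambda_1+\lambda_2)(I_{D_1}-I_{D_2}).
$$

Suppose that the open set of points of neither type is not empty. For one of the two signs, the last description holds on a dense subset of some open part of it. On that part $Q\neq0$ and $Q^2$ is a multiple of $I$, and we rescale $g$ so that $Q^2=I$. Then $\nabla_XQ$ interchanges the eigenbundles $D_1$ and $D_2$. Equation \eqref{codazzi} for $Q$, with $X,Y$ in the same $D_j$, gives $\omega_1+\epsilon\omega_2=0$. Thus $\nabla Q$ is totally symmetric. It vanishes whenever two of its arguments lie in the same $D_j$, so it is zero. Hence $g$ is locally a product of surfaces, and \eqref{gauss} gives
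$$
d=K_{13}+K_{24}-K_{14}-K_{23}=0,
$$
a contradiction.
\end{proof}

In the rest of this section $U$ denotes $W$. For use in Section 4, Lemmas \ref{leaves} and \ref{rotation} are proved also for $U=\{B_1\neq B_2\}$ in the case where the pair has type $1$ everywhere.

At a point of $U$ choose a type $\epsilon$ with $B_1\neq\epsilon B_2$, and set $\V=\ker(B_1-\epsilon B_2)$. This is a well-defined smooth distribution of rank $n-2$. Indeed, the only doubtful case is that of a point of $W$ having both types. There $B_1+B_2$ is traceless of rank two and equals $2\mu I$ on $\ker(B_1-B_2)$, so $\mu=0$. Hence both kernels equal $\ker B_1$. Near such a point, $\V$ is the orthogonal complement of two simple eigenlines of $B_1$.

Write $B_i|_\V=\mu_iI$, so that $\mu_1^2=\mu_2^2$, and put
$$
N_i=B_i-\mu_iI,\qquad s_i=\xi_i+\mu_iF_i,\qquad\eta_i=\omega_i+d\mu_i.
$$
Then \eqref{xi} and \eqref{codazzi} hold with $s_i,N_i,\eta_i$ in place of $\xi,B,\omega$. Let $C_TX=-(\nabla_XT)_{\V^\perp}$ be the splitting tensor of $\V$, and let $J$ be a locally defined rotation of $\V^\perp$ through $\pi/2$.

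\begin{lemma}\label{leaves}
\begin{itemize}
\item[(i)] The distribution $\V$ is umbilical, and $s_i$ is constant along its leaves. Each $f_i$ maps each leaf diffeomorphically onto a round $(n-2)$-sphere.
\item[(ii)] We have $C_T=a(T)I+b(T)J$ for $T\in\V$.
\item[(iii)] The functions $\mu_i^2$ and $\|B_1\pm B_2\|^2$ are constant multiples of $\|B_1\|^2$ along each leaf. If $b$ is not identically zero on a leaf, then $\mu_1=\mu_2=0$ on it.
\end{itemize}
\end{lemma}

\begin{proof}
Equation \eqref{codazzi} for $N_i$, applied to two vectors of $\V$, gives $\eta_i|_\V=0$. Thus $s_{i*}\V=0$. Applied to $X\in\V^\perp$ and $T\in\V$, it gives
\be\label{split}
\<N_iX,\nabla_TT'\>=-\eta_i(X)\<T,T'\>,\qquad \nabla^h_TN_i=N_iC_T,
\ee
where $T'\in\Gamma(\V)$ and $\nabla^h$ is the connection induced on $\V^\perp$. Since $P=N_1-\epsilon N_2$ is invertible on $\V^\perp$, the first equation shows that $\V$ is umbilical. Its mean curvature vector $\delta$ satisfies
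\be\label{delta}
N_i\delta=-\eta_i^\sharp.
\ee
As $\V$ lies in an eigenspace of $B_i$, the leaves are mapped by $f_i$ into round $(n-2)$-spheres.

The sign $\epsilon$ can be taken locally constant on a dense open set. There $PC_T=\nabla_T^hP$ is symmetric and traceless, as is $P$. This gives (ii) on that set, and hence everywhere. By \eqref{split}, the functions $(\tr N)^2$ and $\|N\|^2$ satisfy $T(u)=2a(T)u$ for each of $N=N_1,N_2,N_1\pm N_2$. This gives the first claim of (iii). Where $b\neq0$, the tensor $N_iJ$ is symmetric by \eqref{split}, so $-n\mu_i=\tr N_i=0$. This gives the second.

It remains to prove that the leaves are complete. Drop the index $i$, and consider the local leaf space. The image of a leaf under $F$ spans a Lorentzian subspace $E\subset\Les^{n+3}$ of dimension $n$. The vectors $s$ and $s_*Y$, for $Y$ tangent to the leaf space, are orthogonal to $F$ along the whole leaf, hence to $E$. So the derivative of $E$ in the direction $Y$ is a linear map
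$$
\beta_Y\colon E\to\Pi:=(E\oplus\R s)^\perp
$$
into a space-like plane. If $X\in\V^\perp$ is the lift of $Y$, then $\beta_YF$ is the $\Pi$-component of $F_*X$. The $E$-component of $F_*X$ is orthogonal to $F$ and to $F_*\V$, so it is a multiple of $F$. Therefore
\be\label{norms}
\|X\|=\|\beta_YF\|,\qquad \|NX\|=\|s_*Y\|.
\ee
Take $i=1$ and a path of finite length in a leaf. Choose $Y$ with $s_*Y\neq0$ and transport it along the path by holonomy. Then $\beta_Y$ and $s_*Y$ stay constant, and $F_1=(1,f_1)$ is bounded. Hence $\|N_1\|$ is bounded away from zero along the path. By the proportionality proved above, so is each of $\|B_1\pm B_2\|$ that is not identically zero. The endpoint of the path in $M^n$ thus lies in $U$. So the leaf is complete, and it covers a sphere of dimension $n-2\geq2$. This proves (i).
\end{proof}

The leaves are compact and simply connected, so they are the fibers of a bundle $\pi\colon U\to L^2$. By \eqref{sff}, the isometry $X\mapsto(F_*X)_\Pi$ of $\V^\perp$ onto $\Pi$ is parallel along each leaf. We use it to identify $\Pi$ with $\C$ and $J$ with $i$. A lift $X$ satisfies $\nabla^h_TX=-C_TX$, so
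$$
T(\beta_YF)=-(a+ib)(T)\,\beta_YF.
$$
The quotient of two such functions is constant on the leaf. Hence there are $Z\in E\otimes\C$ and a real isomorphism $\gamma\colon TL\to\Pi$ such that
\be\label{Z}
\beta_Yv=\<Z,v\>\,\gamma(Y),\qquad v\in E.
\ee
The vector $Z$ is determined up to a complex factor and conjugation.

By \eqref{norms}, no null vector of $E$ is orthogonal to both $\mathrm{Re}\,Z$ and $\mathrm{Im}\,Z$. Their orthogonal complement in $E$ has dimension at least $n-2\geq2$, so it is space-like. Thus they span a time-like line or a Lorentzian plane. It follows that $\<Z,Z\>\neq0$ and that $Z$ is a complex multiple of
\be\label{tau}
Z_0=\cos\tau\,\zeta_0+i\sin\tau\,\zeta_1,\qquad0\leq\tau<\pi/2,
\ee
where $\zeta_0,\zeta_1$ are orthonormal and $\zeta_0$ is time-like. The function $\tau$ is continuous on $L^2$, since $\cos2\tau=-\<Z,\bar Z\>/|\<Z,Z\>|$. It vanishes exactly when $\<Z,F\>$ has constant argument on the leaf, that is, when $b=0$ on the leaf.

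\begin{lemma}\label{rotation}
If $b=0$ on a component of $U$, then the conclusion of Theorem~\ref{thm:structure} holds on that component. After Moebius transformations we have $F_i=y(p_i+v)$, with $v\in\Sf^{n-2}$ and the same function $y>0$ for $i=1,2$. The surface $p_i$ has unit normal $s_i$ and shape operator $yN_i|_{\V^\perp}$.
\end{lemma}

\begin{proof}
Now $Z$ is a multiple of a future unit time-like vector $p\in E$. Let $v$ be a local section of $E_0=E\cap p^\perp$. By \eqref{Z} we have $dv\equiv\vartheta p$ modulo $E_0$ for some one-form $\vartheta$. The $\Pi$-component of $d(dv)=0$ reads $\vartheta\wedge\beta p=0$. Since $Y\mapsto\beta_Yp$ is an isomorphism, $\vartheta=0$. So $E_0$ is a constant space-like subspace $\R^{n-1}$, and $p$ is an immersion into $\Hy^3\subset E_0^\perp=\Les^4$ with unit normal $s$. Therefore
$$
F_i=y_i(p_i+v_i),\qquad g=y_i^2(dp_i^2+dv_i^2),
$$
and $(\pi,v_i)$ is a diffeomorphism onto a product.

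Both $v_1$ and $v_2$ have $\V^\perp$ as the kernel of their differential, so $v_2=\Theta(v_1)$ for a diffeomorphism $\Theta$ of $\Sf^{n-2}$. Comparing the two expressions for $g$, we see that $y_1/y_2$ is a function of $\pi$ alone and also of $v_1$ alone. So it is constant, $\Theta$ is an isometry and $y_1=y_2$. The formula for the shape operator follows from \eqref{xi}. The mean curvature of $p_i$ is $-ny\mu_i/2$, and $\mu_1^2=\mu_2^2$.
\end{proof}

\subsection{Minimal central sphere congruences}

By Lemma \ref{rotation}, we must show that $\tau=0$ on the leaf space $L^2$ of $W$. Suppose not, and let $L_1$ be a component of $\{\tau>0\}$. Objects without an index now refer to $f_1$.

On $W_1=\pi^{-1}(L_1)$ we have $\mu_i=0$. So $B_1$ and $B_2$ have kernel $\V$ and the same eigenvalues $\pm k$ on $\V^\perp$, with $k>0$. Locally $B_2=e^{\theta J}B_1$ with $\sin\theta\neq0$, and $\theta$ is constant along the leaves by Lemma \ref{leaves}(iii). The trace of \eqref{codazzi} over $\V^\perp$, together with \eqref{delta}, gives $\dv^hB_i=-B_i\delta$, where $\dv^h$ is the divergence along $\V^\perp$. Since
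$$
\dv^hB_2=e^{\theta J}\dv^hB_1+JB_2\nabla\theta,
$$
we conclude that $\cos\theta$ is constant on $W_1$.

\begin{lemma}\label{umbilic}
Let $x_0$ be in the closure of $W_1$. Then either $x_0\in W$, or $x_0$ is an umbilic at which $dH=0$.
\end{lemma}

\begin{proof}
Put $P=B_1-B_2$ and $Q=B_1+B_2$. On $W_1$ their norms are fixed positive multiples of $\|B_1\|$, so $x_0\in W$ if $x_0\in M_0$.

Let $x_0$ be an umbilic. Orient $\V^\perp$ over $W_1$ so that $Q=cJP$ with a constant $c>0$. By \eqref{delta}, the field $V=-P\delta\in\V^\perp$ satisfies
\be\label{limit}
(\nabla_TP)T'=\<T,T'\>V,\quad(\nabla_TQ)T'=c\<T,T'\>JV,\quad2\nabla H=V+cJV
\ee
for $T,T'\in\V$. Since $P$ and $Q$ are smooth on $M^n$, we can take limits along a sequence in $W_1$ to obtain $\V$, $J$ and $V$ at $x_0$ satisfying \eqref{limit}.

Suppose that $V\neq0$, and fix a unit vector $T\in\V$. The pair $(\nabla_TB_1,\nabla_TB_2)$ is the limit of $t^{-1}(B_1,B_2)$ along a curve through $x_0$, so it has a type by Lemma \ref{type}. The endomorphisms $P'=\nabla_TP$ and $Q'=\nabla_TQ$ are both nonzero. Thus one of them has rank two, and the other is a multiple of the identity on the kernel of the first. This multiple is zero, because both vanish on $\V\cap T^\perp\neq0$. So the images of $P'$ and $Q'$ lie in one plane. That plane contains $V$ and $JV$, hence it is $\V^\perp$. By symmetry of $P'$ we get $V=P'T=0$, a contradiction.
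\end{proof}

By \eqref{norms}, $s$ is a space-like immersion of $L_1$ into de Sitter space, with normal bundle $E$. Its metric lifts to $k^2g|_{\V^\perp}$. Its second fundamental form $\alpha$ satisfies
$$
\<\alpha(Y,Y'),F\>=-\<s_*Y',\beta_YF\>=\<B_1X,X'\>,
$$
where $X,X'$ are the lifts of $Y,Y'$. Thus $s$ is minimal, as in \cite{JT}. In an orthonormal frame $Y_1,Y_2$ we may take $Z=\alpha_{11}-i\alpha_{12}$, and then
\be\label{k}
|\<Z,F\>|=1/k.
\ee
Let $e=(1,0)\in\Les^{n+3}$, so that $\<F,e\>=-1$, and let $e^E$ be its component in $E$. With gradients and Laplacians taken in the metric of $s$, define functions on $L_1$ by
\begin{gather*}
h=\<s,e\>=-H,\qquad r^2=-\<e^E,e^E\>=1+h^2+\|\nabla h\|^2,\\
\lambda=|\<Z,Z\>|^{1/2},\qquad u=\log(r^2/\lambda).
\end{gather*}

\begin{proposition}\label{ineq}
At each point $z\in L_1$ we have
\begin{itemize}
\item[(i)] $\Delta\tau\geq\lambda^2\sin2\tau$;
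\item[(ii)] $\Delta u\geq k(x)^{-2}-2$ for every $x\in\pi^{-1}(z)$;
\item[(iii)] $e^{2u}\leq\big(k^2(1+H^2)+\|dH\|^2_g\big)(x)$ for some $x\in\pi^{-1}(z)$.
\end{itemize}
\end{proposition}

\begin{proof}
By the Codazzi equation, the $(2,0)$-part of $\alpha$ is holomorphic for the normal connection. Its square is a holomorphic quartic differential without zeros. It follows that the normalized vector $Z_0$ in \eqref{tau} is locally a holomorphic section of $E\otimes\C$. It also follows, using the Gauss equation, that
\be\label{loglambda}
\Delta\log\lambda=2K=2-2\kappa,\qquad\kappa=\<Z,\bar Z\>.
\ee

(i) Write $\nabla^\perp\zeta_0=\varpi\zeta_1+V_0$ and $\nabla^\perp\zeta_1=\varpi\zeta_0+V_1$, where $V_0,V_1$ take values in the space-like complement of $\spa\{\zeta_0,\zeta_1\}$. The equation $(\nabla^\perp_{Y_1}+i\nabla^\perp_{Y_2})Z_0=0$ gives
\begin{gather*}
\varpi(Y_1)=Y_2(\tau),\qquad\varpi(Y_2)=-Y_1(\tau),\\
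V_0(Y_1)=\tan\tau\,V_1(Y_2),\qquad V_0(Y_2)=-\tan\tau\,V_1(Y_1).
\end{gather*}
Differentiating $\varpi=\<\nabla^\perp\zeta_0,\zeta_1\>$, we obtain
$$
-\Delta\tau=d\varpi(Y_1,Y_2)=\<R^\perp(Y_1,Y_2)\zeta_0,\zeta_1\>-\tan\tau\,\|V_1\|^2.
$$
Rotate the frame so that $Z=\lambda Z_0$. The shape operators of $s$ are then
$$
A_{\zeta_0}=-\lambda\cos\tau\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
A_{\zeta_1}=-\lambda\sin\tau\begin{pmatrix}0&1\\1&0\end{pmatrix}.
$$
By the Ricci equation, the curvature term is $\<[A_{\zeta_0},A_{\zeta_1}]Y_1,Y_2\>=-\lambda^2\sin2\tau$. This proves (i).

(ii) Let $A_e$ be the shape operator of $s$ in the direction $e^E$, and let $m=|\<Z,e\>|$. Then $A_e^2=m^2I$ and $\hess h=-hI+A_e$. Also $\nabla^\perp_Ye^E=-\alpha(Y,\nabla h)$, so $\dv A_e=-\kappa\nabla h$. Therefore
$$
\nabla r^2=2A_e\nabla h,\qquad\Delta r^2=4m^2-2\kappa\|\nabla h\|^2.
$$
Using $\|\nabla h\|^2=r^2-(1+h^2)$ and \eqref{loglambda}, we find
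$$
\Delta u=\frac{2(1+h^2)}{r^2}\Big(\kappa+\frac{2m^2}{r^2}\Big)-2.
$$
The form $\|v\|_+^2=\<v,v\>+2\<v,e\>^2/r^2$ is positive definite on $E$. We have $\|Z\|_+^2=\kappa+2m^2/r^2$ and $\|F\|_+^2=2/r^2$. So \eqref{k} and the Cauchy--Schwarz inequality give (ii).

(iii) Since $\zeta_0$ and $e^E/r$ are unit time-like vectors, $|\<\zeta_0,e\>|\geq r$. Hence $|\<\zeta_0\pm\zeta_1,e\>|\geq r$ for one of the signs. The null vector $-(\zeta_0\pm\zeta_1)/\<\zeta_0\pm\zeta_1,e\>$ equals $F(x)$ for some point $x$ of the leaf. There \eqref{k} gives $1/k\leq\lambda/r$, so $e^u\leq rk$. Finally, $k\|\nabla h\|=\|dH\|_g$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:structure}}

Consider a sequence in $L_1$ with no subsequence converging in $L^2$. By Lemma \ref{umbilic}, the corresponding leaves accumulate only at umbilics with $dH=0$. So $k$ and $dH$ tend to zero uniformly on these leaves, and $u\to-\infty$ by Proposition \ref{ineq}(iii). The same estimate shows that $u$ is bounded above on $L_1$.

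Fix $z_0\in L_1$ and put $c=\tau(z_0)/2$. For small $\varepsilon>0$, a maximizing sequence for $\tau+\varepsilon u$ eventually has $\tau>c$. Since $\tau<\pi/2$, the function $u$ is bounded below along it. So a subsequence converges in $L^2$. The limit $z_\varepsilon$ has $\tau\geq c$, hence it lies in $L_1$ and is a maximum point. By Proposition \ref{ineq},
\be\label{max}
\lambda^2\sin2\tau+\varepsilon(k^{-2}-2)\leq0
\ee
on the leaf over $z_\varepsilon$. In particular $k^2>1/2$ on that leaf. Therefore a subsequence of the points $z_\varepsilon$ converges in $L^2$ as $\varepsilon\to0$, again to a point of $L_1$. At that point \eqref{max} gives $\lambda^2\sin2\tau\leq0$, which is impossible.

Hence $\tau=0$ on $L^2$, and Lemma \ref{rotation} completes the proof.\qed

\section{Proofs of Theorems \ref{thm:bend} and \ref{thm:analytic}}

Both theorems will be reduced to the case in which the rotational symmetry extends to all of $M^n$. We study that case first.

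\subsection{Rotational pairs}

Suppose that, after Moebius transformations, $f_i=p_i\times\mathrm{id}$ on an open subset $L_0\times\Sf^{n-2}$ of $M^n$. Suppose also that
\begin{itemize}
\item[$(*)$] each infinitesimal rotation about the axis is both $f_1$-related and $f_2$-related to one and the same vector field on $M^n$.
\end{itemize}
These vector fields integrate to an isometric action of $\mathrm{Spin}(n-1)$. It factors through $SO(n-1)$, since it does so on an open set. Its fixed set $\Gamma$ is the preimage of the axis under either map. At a point of $\Gamma$ the tangent space is an invariant hyperplane of $\R^2\oplus\R^{n-1}$, so it contains $\R^{n-1}$. Thus $\Gamma$ is a finite, possibly empty, union of circles. The other orbits cover $\Sf^{n-2}$, so $M\setminus\Gamma=L\times\Sf^{n-2}$ with $L$ connected. The $\Sf^{n-2}$-components of $f_1$ and $f_2$ agree up to sign by equivariance, and hence agree. Therefore $f_i=p_i\times\mathrm{id}$ on all of $M\setminus\Gamma$.

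In this situation we call $(f_1,f_2)$ a \emph{rotational pair} if $p_1$ and $p_2$ have the same metric and the same mean curvature, while $B_1\not\equiv B_2$. From now on $H$, $A_i$ and $q_i$ denote the mean curvature, shape operator and Hopf differential of $p_i$. The formulas of Lemma \ref{rotation} hold on $M\setminus\Gamma$. By the Gauss and Codazzi equations, $|q_1|=|q_2|$ and $q_1-q_2$ is holomorphic.

Identify $L$ with a slice $L\times\{v_0\}$. Then $\bar L=L\cup\Gamma$ is a compact surface with boundary $\Gamma$. If $\Gamma=\emptyset$, put $\hat L=L$. Otherwise let $\hat L$ be the fixed set of the stabilizer of $v_0$. It is the double of $\bar L$, a closed Riemann surface with an anticonformal involution $\iota$ given by a rotation taking $v_0$ to $-v_0$. The $f_i$ restrict to conformal immersions $\hat L\to\Sf^3$ which extend the $p_i$ and take $\iota$ to the reflection in the axis $\partial\Hy^3$. The function $y=\<F_1,v_0\>$ on $\hat L$ is odd and vanishes simply along $\Gamma$.

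The tensor $P=B_1-B_2$ is invariant, traceless and of rank at most two. It therefore vanishes on $\Gamma$. Consequently
\be\label{decay}
H=O(y),\qquad\|A_1-A_2\|=y\|P\|=O(y^2).
\ee

\begin{lemma}\label{hopf}
For a rotational pair, $q_1-q_2$ extends to a nonzero holomorphic quadratic differential on $\hat L$ that is purely imaginary on $T\Gamma$. In particular, $\bar L$ is neither a sphere nor a disk, and $b_1(M)>0$.
\end{lemma}

\begin{proof}
The second fundamental forms of $p_1$ and $p_2$ differ by $y^{-1}\<P\cdot,\cdot\>$. This form is smooth on $\hat L$ and odd under $\iota$, which gives the first claim. As in \cite{LT}, it follows that $\hat L$ is not a sphere. Finally, $\bar L$ is the orbit space of the action and is a retract of $M^n$.
\end{proof}

\begin{lemma}\label{axis}
The axis of a rotational pair $(f_1,f_2)$ is determined by $f_1$.
\end{lemma}

\begin{proof}
Where $P\neq0$, the tensor $B_1$ is not scalar on the image of $P$, so $\mu_1$ is its only eigenvalue of multiplicity at least $n-2$. Hence $s_1$ is determined by $f_1$ on a dense open set. It suffices to show that $s_1(L)$ spans $\Les^4$.

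Suppose that $\<s_1,e\>=0$ for some $e\neq 0$ in $\Les^4$. Then $\chi=\<p_1,e\>$ satisfies $\hess\chi=\chi I$ and $A_1\nabla\chi=0$, and $\nabla\chi\neq0$ on a dense set. Thus $\det A_1=\det A_2=0$. Off the finitely many zeros of $q_1-q_2$ we then have $H\neq0$, and $\ker A_1$ and $\ker A_2$ are distinct lines. Let $w=1/|H|$.

The lines $\ker A_i$ are tangent to geodesics. Write the metric as $dr^2+G^2dt^2$, with $\partial_r$ spanning $\ker A_i$. The Gauss and Codazzi equations give $G_{rr}=G$ and $w=c(t)G$. So the form $\hess w-wI$ vanishes on $(\partial_r,\partial_r)$. For $i=1$, the equation for $\chi$ lets us take $G$ to depend on $r$ alone, and then the form vanishes on $(\partial_r,\partial_t)$ too. Therefore $\hess w=wI$.

It follows that $\|\nabla w\|^2-w^2$ is constant. Hence $w$ is bounded near the excluded points, and $H$ has no zeros on $L$. By \eqref{decay}, $w$ is a proper strictly convex function on $L$. So $\bar L$ is a disk, contrary to Lemma \ref{hopf}.
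\end{proof}

\begin{proposition}\label{finite}
For a given $f_1$, only finitely many tensors $B_2$ occur in rotational pairs $(f_1,f_2)$.
\end{proposition}

\begin{proof}
By Lemma \ref{axis}, all these pairs have the same $p_1$. Suppose that they give distinct differentials $q_2,q_3,\dots$, and put $d_j=q_1-q_j$. The values of $q_1,q_2,\dots$ at a point lie on a circle, so the values of the $1/d_j$ lie on a line. A real-valued meromorphic function is constant. Hence there are distinct real constants $c_j$ with
$$
\frac1{d_j}=\frac{1-c_j}{d_2}+\frac{c_j}{d_3},\quad\mbox{that is,}\quad d_j=\frac{d_2}{1-c_j+c_jm},\quad m=\frac{d_2}{d_3}.
$$
If the meromorphic function $m$ on $\hat L$ were not constant, $d_2$ would vanish on each of the infinitely many nonempty sets $\{m=1-1/c_j\}$. So $m$ is constant. It is not real, because three distinct points of a circle are not collinear. By Lemma \ref{hopf}, $\Gamma=\emptyset$.

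The equations $|q_1|=|q_1-d_2|=|q_1-d_3|$ now show that $q_1$ is a constant multiple of $d_2$. Thus $H$ is constant, and $H\neq0$ because $L$ is closed. Moreover $q_j=\lambda_jq_1$ with distinct constants $\lambda_j$.

We finish with an argument of the kind used in \cite{Ra} for $\Sf^3$; see \cite{ST} for $\R^3$. For $e\in\Les^4\otimes\C$, the pairs $(\chi,\nu)=(\<p_j,e\>,\<s_j,e\>)$ form a nonzero space $\mathcal E_j$ of solutions of
$$
\Delta\chi=2\chi+2H\nu,\qquad\Delta\nu=-2H\chi-\|A_1\|^2\nu.
$$
They also satisfy $(\hess\chi)^{2,0}=\lambda_j\nu q_1$. A finite relation $\sum(\chi_j,\nu_j)=0$ therefore gives $\sum\lambda_j\nu_j=0$, and then $\sum\lambda_j\chi_j=0$ by the second equation. Repeating this, we see that every term vanishes. So the spaces $\mathcal E_j$ are independent. But an elliptic system on a closed surface has a finite-dimensional space of solutions.
\end{proof}

\subsection{Embedded rotational pairs}

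\begin{proposition}\label{embedded}
The two members of a rotational pair are not both embeddings.
\end{proposition}

\begin{proof}
Suppose that they are. We glue one side of $p_1$ to the opposite side of $p_2$ and produce a Killing spinor on the result.

\emph{Step 1: gluing.} After a reflection, we may assume that the orientation of $L$ followed by $s_i$ is the orientation of $\Hy^3$ for both $i$. The surface $p_i(\bar L)$ divides the closed ball $\bar\Hy^3$ into two compact pieces $\Omega_i^\pm$, with $s_i$ pointing into $\Omega_i^+$. Glue $\Omega_1^+$ to $\Omega_2^-$, and $\Omega_2^+$ to $\Omega_1^-$, along $\bar L$. The boundaries of the two resulting oriented manifolds have Euler characteristics adding up to $4$. After exchanging the indices if necessary, the boundary of the first has a component $\Sigma$ that is a sphere.

Let $X$ be the interior of that manifold. In Fermi coordinates along $L$ its metric is continuous and piecewise smooth. Let $\varrho$ be a continuous defining function of the boundary that is smooth on each piece. Then $\log\varrho$ has bounded gradient, so $X$ is complete. Fix a spin structure on $X$.

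\emph{Step 2: the integral identity.} Use half-space coordinates $(z,t)$, with metric $t^{-2}(|dz|^2+dt^2)$. Write spinors in the standard trivialization as $\psi=(t^{-1/2}u,t^{1/2}w)$; on each piece this is defined locally up to sign. Clifford multiplication by $Y$ is $-i\sigma(Y)$, and the Killing connection $\hat\nabla=\nabla+\frac12\sigma$ is flat:
$$
\sigma=\frac1t\begin{pmatrix}dt&-dz\\-d\bar z&-dt\end{pmatrix},\qquad
\hat\nabla\psi=\big(t^{-1/2}(du-w\,dz),\,t^{1/2}dw\big).
$$
Its Dirac operator is $\hat D=D-\frac{3i}2$. By flatness, the two-form $\Xi(\chi,\psi)=\chi^*\sigma\wedge\hat\nabla\psi$ satisfies
$$
d\Xi=(\hat\nabla\chi)^*\wedge\sigma\wedge\hat\nabla\psi=\pm i\big(\<\hat\nabla\chi,\hat\nabla\psi\>-\<\hat D\chi,\hat D\psi\>\big)\,\mathrm{vol}
$$
on each piece, with a sign fixed by the orientation. In a direction $Y\in TL$, the connections of the two pieces differ by the Clifford product
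\be\label{jump}
\pm\tfrac12(A_1-A_2)Y\cdot s\,\cdot
\ee
where $s$ is the unit normal of $L$. Since $A_1-A_2$ is symmetric and traceless, the two restrictions of $\Xi$ to $L$ agree. So Stokes' theorem holds on $X$ with no term from $L$. In particular,
$$
\mathcal Q(\chi,\psi)=\int_X\<\hat\nabla\chi,\hat\nabla\psi\>-\<\hat D\chi,\hat D\psi\>
$$
vanishes for continuous piecewise smooth spinors when $\chi$ has compact support.

\emph{Step 3: there is a continuous piecewise smooth spinor $\psi_0\notin L^2$ with $\hat\nabla\psi_0\in L^2$ and $\mathcal Q(\psi_0,\psi_0)=0$.} If $\Gamma=\emptyset$, take a nonzero $\hat\nabla$-parallel spinor near $\Sigma$ and cut it off. Assume now that $\Gamma\neq\emptyset$. Choose the half-space coordinates so that both pieces are bounded, and write $p_i=(z_i,t_i)$. On $\hat L$ the functions $z_i$ are even and the $t_i$ are odd with respect to $\iota$.

Near $\Gamma$, the two trivializations differ along $L$ by a matrix in $SU(2)$ that is locally smooth on $\hat L$. It is diagonal on $\Gamma$, where both surfaces are vertical. By the reflection symmetry, its diagonal entries are even and its other entries are odd. Hence $(u_1,w_1)=G(u_2,w_2)$ for a matrix $G$ that is smooth and even, has determinant one, and is lower triangular on $\Gamma$. Let $\lambda$ be its first diagonal entry on $\Gamma$.

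By \eqref{decay}, the endomorphism \eqref{jump} is $O(t)$ for every vector field $Y$ that is smooth on $\bar L$. So its first row in the components $(u,w)$ vanishes on $\Gamma$. With a dot denoting the derivative along $\Gamma$, any two sections related by $G$ therefore satisfy
\be\label{seam}
u_1=\lambda u_2,\qquad\dot u_1-w_1\dot z_1=\lambda(\dot u_2-w_2\dot z_2)
\ee
on $\Gamma$. Taking $u_2=0$ gives $\lambda^2=\dot z_1/\dot z_2$.

The sphere $\Sigma$ is glued from plane domains along smooth maps. By conformal welding there is a homeomorphism $\Phi\colon\Sigma\to\C\cup\{\infty\}$ that is a conformal diffeomorphism, smooth up to the boundary, on each domain. (Extend the gluing maps so that $\bar\partial$ vanishes to infinite order on the seams, and uniformize the resulting smooth complex structure.) We place the pole of $\Phi$ off $\Gamma$.

The components $u$ form a line bundle over $\Sigma$. Since $\lambda^2=\dot z_1/\dot z_2$, the functions $1/\Phi'$ define a section of its square. This section has a single zero, of order two, so it has a square root $u$. Extend $u$ smoothly beyond each domain, and on each piece take the spinor with components $(u(z),\partial_zu(z))$. By \eqref{seam}, the two spinors agree on $\Gamma$. Their difference along $L$ is even, so it is $t^2$ times a smooth function. We remove it by adding $t^2$ times a smooth function to the components on the first piece. Cutting off away from $\Sigma$ gives $\psi_0$.

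Clearly $\psi_0\notin L^2$. Near $\Sigma$ its components satisfy, in Euclidean norms,
$$
\vartheta:=du-w\,dz=O(t)\,dt+O(t^2),\qquad dz\wedge dw=O(t)\,dz\wedge dt+O(t^2).
$$
Thus $\|\hat\nabla\psi_0\|^2=O(t^3)$, which is integrable. Moreover
$$
\Xi(\psi_0,\psi_0)=\frac{\bar u\,dt\wedge\vartheta}{t^2}-\frac{\bar u\,dz\wedge dw+\bar w\,d\bar z\wedge\vartheta}t-\bar w\,dt\wedge dw=dt\wedge O(1)+O(t).
$$
On $\{\varrho=\varepsilon\}$ both $t$ and the restriction of $dt$ are $O(\varepsilon)$. So the boundary integrals tend to zero, and $\mathcal Q(\psi_0,\psi_0)=0$.

\emph{Step 4: conclusion.} Since $X$ is complete, $D$ is essentially self-adjoint. The usual proof, by cut-off functions and Friedrichs' lemma, applies because the leading coefficients of $D$ are locally Lipschitz and the others are locally bounded. Hence $\hat D$ has a bounded inverse on $L^2$. So there are compactly supported spinors $\chi_j$ with $\chi_j\to\chi$ and $\hat D\chi_j\to-\hat D\psi_0$ in $L^2$. By Step 2, $\hat\nabla\chi_j$ converges in $L^2$ as well. The spinor $\psi=\psi_0+\chi\in H^1_{\rm loc}$ is nonzero, satisfies $\hat D\psi=0$, and has
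$$
\int_X\|\hat\nabla\psi\|^2=\mathcal Q(\psi,\psi)=\mathcal Q(\psi_0,\psi_0)=0.
$$
Thus $\psi$ is parallel on both pieces, with the same nowhere vanishing trace on $L$. Therefore \eqref{jump} annihilates $\psi$, and $A_1=A_2$. This contradicts $B_1\not\equiv B_2$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:bend}}

Let $B_t$ be the tensor of $f_t$ with respect to the metric of $f_0$. It is continuous in $t$. We show that $(f_0,f_t)$ is a rotational pair whenever $B_t\not\equiv B_0$. If there were one such $t$, continuity would give infinitely many distinct tensors $B_t$, contrary to Proposition \ref{finite}. The theorem then follows from Proposition \ref{wang}.

Let $x\in M_0$. If $(B_0,B_t)$ has type $\epsilon$ at $x$, then $B_0$ and $\epsilon B_t$ have the same spectrum there, since their traces and norms agree. By continuity, the spectrum of $B_t(x)$ does not depend on $t$.

Suppose that $B_t(x)\neq B_0(x)$ and that the type at $x$ is $-1$. Then the spectrum is symmetric about zero. By continuity, $B_{t'}(x)\neq\pm B_0(x)$ for some $t'$. So $B_0(x)=\mu I$ on a subspace of dimension $n-2$, and $B_0(x)$ is not scalar on its complement. The symmetry forces $\mu=0$. Thus $B_0(x)$ has rank two, $B_t(x)$ vanishes on its kernel, and the pair also has type $1$ at $x$.

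So the pair has type $1$ everywhere, and Lemma \ref{leaves} applies to $U=\{B_0\neq B_t\}$. By Section 3.3, $b=0$ at the points of $U$ where $B_t\neq-B_0$. At any other point of $U$, we have just seen that $B_0$ has rank two and that $B_{t'}\neq\pm B_0$ for some $t'$. Near such a point $\V$ depends only on $B_0$, so Section 3.3 for the pair $(f_0,f_{t'})$ gives $b=0$ there too. By Lemma \ref{rotation}, on a component $U_0$ of $U$ both maps are rotation hypersurfaces over isometric surfaces with the same mean curvature.

It remains to show that $U_0$ is dense, for then $(*)$ and the other conditions follow by continuity. The preimage $\Gamma$ of the axis under $f_0$ is closed and has Hausdorff dimension at most $2\leq n-2$. So $M\setminus\Gamma$ is connected and dense, and it suffices to show that $\bar U_0\setminus\Gamma$ is open.

Let $x\in\bar U_0\setminus\Gamma$. By continuity, $f_0$ is tangent at $x$ to the second factor of $\Hy^3\times\Sf^{n-2}$. So a neighborhood of $x$ is a graph over $D\times O$, where $D$ is a $2$-disk in $\Hy^3$ and $O$ is a ball in $\Sf^{n-2}$. As $U_0$ is a union of whole orbits, it meets this neighborhood in a set $D_0\times O$. Give $D$ the conformal structure of a slice of the graph. The difference of the Hopf differentials is holomorphic and nonzero on $D_0$. It tends to zero at $\partial D_0\cap D$, because $B_0=B_t$ on $\partial U_0$. By Rad\'o's theorem, a continuous function that is holomorphic off its zero set is holomorphic. Applied to the extension by zero, this shows that $D\setminus D_0$ is discrete. Hence $\bar U_0$ contains a neighborhood of $x$.\qed

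\subsection{Proof of Theorem \ref{thm:analytic}}

Let $f_1,f_2\in\mathcal F$ be non-congruent. Then $W\neq\emptyset$, since otherwise they would be congruent on a component of $M_0$, and hence everywhere. Theorem \ref{thm:structure} gives $(*)$ on an open set, and by analyticity on all of $M^n$. Again by analyticity, $p_1$ and $p_2$ are isometric on the connected surface $L$, and their mean curvatures agree after a choice of the normal of $f_2$. Thus $(f_1,f_2)$ is a rotational pair. Now (i) follows from Proposition \ref{embedded}, (ii) from Proposition \ref{finite}, and (iii) from $(*)$ and Lemma \ref{hopf}.\qed

\section{Proof of Theorem \ref{thm:examples}}

The rotation hypersurface over $p\colon L^2\to\Hy^3$ has Moebius metric
$$
\frac{n\|A\|^2-4H^2}{n-1}\,(dp^2+dv^2),
$$
and it is umbilic-free if $A$ vanishes nowhere. By the Gauss equation, this metric depends only on $dp^2$ and $H^2$. We construct embedded isometric tori whose mean curvatures differ by signs that can be chosen freely on infinitely many bands.

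\subsection{Surfaces depending on a function of one variable}

In the space form of curvature $c$, consider the fundamental forms
\be\label{forms}
w^2(dx^2+dy^2),\qquad Hw^2(dx^2+dy^2)+\rho\,(dx^2-dy^2)+2\,dx\,dy.
\ee
Their Gauss and Codazzi equations are
\be\label{GC}
\begin{gathered}
(\log w)_{xx}+(\log w)_{yy}=\frac{\rho^2+1}{w^2}-(c+H^2)w^2,\\
\rho_x=w^2H_x,\qquad\rho_y=-w^2H_y.
\end{gathered}
\ee
Given a smooth function $h(x)$, we look for solutions with
\be\label{ansatz}
H=H_0+\frac hw,\quad\rho=\rho_0+hw,\quad w_x=\alpha w^2+\beta,\quad w_y^2=P:=\sum_{j=0}^4a_jw^j,
\ee
where $H_0,\rho_0,\alpha,\beta,a_j$ depend only on $x$. The Riccati equation for $w$ is the one that governs the surfaces of Enneper type in \cite{We}. A free function of one variable also plays a central role in \cite{BHS}.

Let the coefficients solve
\be\label{ode}
\begin{gathered}
H_0'=2\alpha h,\quad\rho_0'=-2\beta h,\quad\alpha'=-\tfrac12a_3-2H_0h,\quad\beta'=\tfrac12a_1+2\rho_0h,\\
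a_4'=\alpha a_3,\quad a_3'=2\alpha a_2-4\beta a_4,\quad a_2'=3\alpha a_1-3\beta a_3,\\
a_1'=4\alpha a_0-2\beta a_2,\quad a_0'=-\beta a_1.
\end{gathered}
\ee
This system preserves the relations
\be\label{rel}
a_4=-(\alpha^2+H_0^2+c),\qquad a_0=-(\beta^2+\rho_0^2+1).
\ee
At $x=0$ take $\alpha=1$, $\beta=H_0=\rho_0=0$ and
$$
P=(\delta^2-(w-1)^2)\,Q(w),\qquad Q(w)=(1+c)w^2+\kappa w+\frac1{1-\delta^2},
$$
where $\delta\neq0$, $\kappa$ and $c$ are small. Then \eqref{rel} holds. Put $w(0,y)=1+\delta\cos\theta$, where $d\theta/dy=\sqrt{Q(w)}$ and $\theta(0)=0$, and extend $w$ by the Riccati equation.

The equations for the $a_j$ say that $P_x+(\alpha w^2+\beta)P_w=4\alpha wP$. Hence $(w_y^2-P)_x=4\alpha w(w_y^2-P)$, and so $w_y^2=P$ for all $x$. Since $w_y\neq0$ on a dense set, $w_{yy}=P_w/2$. Thus
\begin{align*}
(\log w)_{xx}&=\alpha^2w^2+\alpha'w+\beta'w^{-1}-\beta^2w^{-2},\\
(\log w)_{yy}&=a_4w^2+\tfrac12a_3w-\tfrac12a_1w^{-1}-a_0w^{-2}.
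\end{align*}
Now \eqref{GC} follows from \eqref{ode} and \eqref{rel} by comparing powers of $w$. So each $h$ defines a surface $p_h$ on a strip $|x|\leq x_0$, whose fundamental forms are periodic in $y$. For $h=0$ it is minimal.

\begin{lemma}\label{annulus}
There are $\delta\neq0$, $\kappa$ and $c<0$ such that $p_0(0,\cdot)$ is a simple closed curve along which the frame of $p_0$ also closes.
\end{lemma}

\begin{proof}
Let $\gamma(\theta)$ be this curve, let $e_1=\partial_x/w$ and $e_2=\partial_y/w$, and let $e_3$ be the unit normal. With primes denoting covariant derivatives in $\theta$,
$$
\gamma'=\frac{we_2}{\sqrt Q},\qquad e_1'=\frac{we_2+w^{-1}e_3}{\sqrt Q},\qquad e_2'=-\frac{we_1}{\sqrt Q},\qquad e_3'=-\frac{e_1}{w\sqrt Q}.
$$
Let $\ell_0$ and $\ell_\pi$ be the geodesics tangent to $e_1$ at $\theta=0$ and $\theta=\pi$. Since $w$ is even about both values, the half-turns about $\ell_0$ and $\ell_\pi$ are symmetries of the curve. Their product shifts the framed curve by $2\pi$ in $\theta$. So the framed curve closes after $m$ periods if $\ell_0$ and $\ell_\pi$ meet at the angle $\pi/m$.

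First let $c=0$, and put $e_\pm=(e_2\pm e_3)/\sqrt2$. To first order in $(\delta,\kappa)$,
$$
e_1'=\varpi e_++\delta\cos\theta\,e_-,\qquad e_+'=-\varpi e_1,\qquad e_-'=-\delta\cos\theta\,e_1,
$$
where $\varpi=1-\frac\kappa4-\frac\delta2\cos\theta$. Integration gives
$$
e_1(\pi)=-e_1(0)+\frac{\pi\kappa}4e_+(0)-\frac{\pi\delta}2e_-(0)+O(\delta^2+\kappa^2).
$$
For $\delta=\kappa=0$ the curve is a helix with $\gamma'=\frac12(e_++e_-)$ and $e_-$ constant, and $\gamma(\pi)-\gamma(0)=-e_1(0)+\frac\pi2e_-$.

Let $\nu$ be the unit vector along the component of $\gamma(\pi)-\gamma(0)$ orthogonal to $e_1(0)$. By the above,
$$
(\delta,\kappa)\mapsto\big(\<e_1(\pi),\nu\>,\ \<e_1(\pi),\nu\times e_1(0)\>\big)
$$
is a local diffeomorphism at the origin. For large $m$ it takes the value $(\sin(\pi/m),0)$ at a regular point, at which $\delta\neq0$. There $\ell_0$ and $\ell_\pi$ are coplanar and meet at the angle $\pi/m$.

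As $m\to\infty$, the axis of the resulting rotation recedes to infinity. Along one period of $\gamma$, the direction of the rotation field tends to $\pm e_-$. So for large $m$ the angle about the axis is strictly monotone along $\gamma$, and it changes by $2\pi/m$ in each period. Hence $\gamma$ is simple.

Fix such an $m$, and use the metrics $|d\mathbf x|^2/(1+c|\mathbf x|^2/4)^2$. Meeting $\ell_0$ at the angle $\pi/m$ is a condition of codimension two on $\ell_\pi$ that depends smoothly on $c$. We have satisfied it transversally at $c=0$. By the implicit function theorem it can be satisfied for small $c<0$, and the curve remains simple.
\end{proof}

\subsection{Proof of Theorem \ref{thm:examples}}

Fix the constants of Lemma \ref{annulus}. Up to scale, the ambient space is $\Hy^3$. For small $x_0$, the surface $p_0$ is an embedded annulus. Let $h$ be small and supported in $x>0$, and give $p_h$ the same frame as $p_0$ at the origin. Then $p_h=p_0$ for $x\leq0$. The translation in $y$ by $m$ periods preserves \eqref{forms}, so it is induced by an ambient isometry, which must be the identity. Hence $p_h$ is an annulus close to $p_0$.

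Choose $0<x_1<x_2<\cdots$ tending to $x_0/2$. We define nonzero functions $h_j$ with support in $(x_j,x_{j+1})$ by induction. Suppose that all the sums $\pm h_1\pm\dots\pm h_{j-1}$ give the same solution of \eqref{ode} and the same surface for $x\geq x_j$, with $H_0=\rho_0=0$ there.

Add to such a sum a function $h$ from a fixed $9$-dimensional subspace of $C_c^\infty(x_j,x_{j+1})$. For $x\geq x_j$, replacing $h$ by $-h$ changes the signs of $H_0$ and $\rho_0$ and leaves the other unknowns of \eqref{ode} unchanged. So it preserves $w$ and reverses $H$. Let $\Psi(h)\in\R^6$ be the frame of the resulting surface at $(x_{j+1},0)$, read in a chart of the frame bundle of the ambient space. The map
$$
h\mapsto\big(H_0(x_{j+1}),\ \rho_0(x_{j+1}),\ \Psi(h)-\Psi(-h)\big)\in\R^8
$$
is continuous and odd. By the Borsuk--Ulam theorem it has a zero on every small sphere. Let $h_j\neq0$ be such a zero with $\|h_j\|_{C^{j+2}}\leq\varepsilon2^{-j}$. The inductive hypothesis then holds at $x_{j+1}$.

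For each sequence of signs $\sigma$, the function $h_\sigma=\sum\sigma_jh_j$ is smooth. The annuli $p_\sigma=p_{h_\sigma}$ have the same metric and the same $H^2$, and they coincide for $x\leq0$ and for $x\geq x_0/2$. They are pairwise distinct, because $H=H_0+h/w$ is not identically zero on any band. They tend to $p_0$ in $C^2$, uniformly in $\sigma$, as $\varepsilon\to0$.

The annulus $p_0$ has no totally geodesic points. It lies in an embedded torus, for instance the smoothed boundary of a thin one-sided neighborhood. A generic perturbation away from the annulus removes all totally geodesic points of the torus, since they are given by three equations. Replace $p_0$ by $p_\sigma$, interpolating over $x_0/2<x<x_0$ with a cut-off function that does not depend on $\sigma$. For small $\varepsilon$ we obtain embedded tori without totally geodesic points, all with the same metric and the same $H^2$.

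The rotation hypersurfaces $f_\sigma$ over these tori are umbilic-free embeddings of $M^n=T^2\times\Sf^{n-2}$ with a common Moebius metric $g^*$. No two of them are congruent as maps, since they are distinct and agree on an open set that lies in no hypersphere.

If $f_{\sigma'}(M)$ is congruent to $f_\sigma(M)$, then $f_{\sigma'}$ is congruent to $f_\sigma\circ\Theta$ for an isometry $\Theta$ of $g^*$. By Theorem \ref{thm:bend}, the congruence class of $f_\sigma\circ\Theta$ depends only on the component of $\Theta$ in the isometry group. This group is a compact Lie group, so it has finitely many components. Thus each image is congruent to only finitely many of the others, and the images fall into a continuum of congruence classes.\qed

\end{document}
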